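\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\smod}{\underline{\operatorname{mod}}\,}
\newcommand{\smodZ}{\underline{\operatorname{mod}}^{\mathbb{Z}}}
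\newcommand{\Gproj}{\operatorname{Gproj}}
\newcommand{\sGproj}{\underline{\operatorname{Gproj}}\,}
\newcommand{\sGprojZ}{\underline{\operatorname{Gproj}}^{\mathbb{Z}}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Dsg}{\mathsf{D}_{\rm sg}}
\newcommand{\Ktac}{\mathsf{K}_{\rm tac}}
\renewcommand{\L}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Gorenstein-projective modules and singularity categories]{Stable categories of Gorenstein-projective modules as singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ be a finite dimensional algebra over an arbitrary field, not assumed to be Iwanaga-Gorenstein.
We prove that if $\L$ is CM-finite, then the stable category $\sGproj\L$ of Gorenstein-projective modules is the singularity category of a finite dimensional algebra.
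The same holds whenever $\sGproj\L$ has finite representation dimension, for instance when it has a cluster tilting object.
The proof starts from a characterization: the categories $\sGproj\L$ are exactly the perpendicular categories of single modules in stable categories of self-injective algebras, and virtually Gorenstein algebras give exactly the right admissible ones.
Over an algebraically closed field, we also show that $\sGproj\L$ is an orbit category of a derived category of Dynkin type if $\L$ is CM-finite and positively graded with $\L_0$ of finite global dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Gorenstein-projective modules go back to Auslander and Bridger \cite{AB69} and to Enochs and Jenda \cite{EJ95}.
Over any finite dimensional algebra $\L$ they form a Frobenius category, whose stable category $\sGproj\L$ embeds into the singularity category $\Dsg(\mod\L)$.
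By Buchweitz \cite{Buc86} and Happel \cite{Hap91}, this embedding is an equivalence if $\L$ is Iwanaga-Gorenstein.
For other algebras it is not an equivalence, and one would like to know what kind of triangulated category $\sGproj\L$ is.

For some classes of algebras there is a complete answer.
Ringel \cite{Rin13} treated Nakayama algebras, Chen, Shen and Zhou \cite{CSZ18} treated monomial algebras without overlaps, and Honma and Usui \cite{HU24} treated all monomial algebras.
In each case $\sGproj\L$ is the stable module category of a self-injective Nakayama algebra.
In particular it is again a singularity category, but of a different algebra.
These proofs use an explicit list of the indecomposable Gorenstein-projective modules.
For a general CM-finite algebra, Kong and Zhang \cite{KZ12} proved that the \emph{quotient} $\Dsg(\mod\L)/\sGproj\L$ is a singularity category.
Their theorem does not address the subcategory $\sGproj\L$ itself.

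In this paper we study $\sGproj\L$ without a classification of its objects.
The first main result, Theorem \ref{thm:perp}, determines which triangulated categories occur as $\L$ runs through all finite dimensional algebras.
They are the categories
\[
{}^{\perp}Y=\{\,M\in\smod\G \mid \sHom_\G(M,\Sigma^iY)=0 \text{ for all } i\in\mathbb{Z}\,\},
\]
where $\G$ is self-injective and $Y$ is a $\G$-module.
If $\L$ runs through the virtually Gorenstein algebras, one obtains exactly the right admissible subcategories of the categories $\smod\G$.

The second and principal result, Theorem \ref{thm:sg}, is a form of Buchweitz's theorem with no Gorenstein hypothesis.
It implies that \emph{for every CM-finite algebra $\L$ over any field, there is a finite dimensional algebra $B$ with a triangle equivalence}
\[
\sGproj\L\ \cong\ \Dsg(\mod B).
\]
More generally, it applies to every thick subcategory of $\sGproj\L$ of finite representation dimension in the sense of Definition \ref{def:rd}, with $\L$ arbitrary.
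We do not need $\L$ to be virtually Gorenstein, a property that can fail for CM-finite algebras \cite{KMOT26}.
Some finiteness hypothesis is necessary; see Example \ref{ex:nogen}.
The algebra $B$ is obtained from Iyama's resolution \cite{Iya03} by alternating one-point extensions and tilts, and then taking an idempotent subalgebra.

The third main result, Theorem \ref{thm:dynkin}, extends the tilting and covering theorems of \cite{HU24} from monomial algebras to graded CM-finite algebras over an algebraically closed field.
Type $\mathbb{A}$ is replaced by the types $\mathbb{A}$, $\mathbb{D}$ and $\mathbb{E}$.

Our results stop short of a full analogue of the monomial case.
One cannot ask $B$ to be self-injective (Example \ref{ex:D4}), and we do not decide whether it can always be chosen Iwanaga-Gorenstein.
Nor do we decide whether $\sGproj\L$ is a singularity category for every virtually Gorenstein $\L$.

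Section \ref{sec:prelim} collects the known facts that we use.
Sections \ref{sec:perp}, \ref{sec:sg} and \ref{sec:graded} prove the three main results in turn.

We fix a field $K$ and write $D=\Hom_K(-,K)$.
Algebras and bimodules are finite dimensional over $K$, and modules are finitely generated right modules.
Maps are composed from right to left, so that $\Hom(T,-)$ takes values in right $\End(T)$-modules.
The suspension functor is denoted by $\Sigma$, the syzygy functor by $\Omega$, and the thick subcategory generated by $X$ by $\thick X$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gorenstein-projective modules and singularity categories}\label{sec:facts}

A complex $P^\bullet$ of projective $\L$-modules is \emph{totally acyclic} if $P^\bullet$ and $\Hom_\L(P^\bullet,\L)$ are acyclic.
The cokernels of the differentials of such complexes are the \emph{Gorenstein-projective} modules.
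If there are only finitely many indecomposable ones up to isomorphism, $\L$ is \emph{CM-finite}.
We write $\Ktac(\L)$ for the homotopy category of totally acyclic complexes, and $\Dsg(\mod\L)=\Db(\mod\L)/\thick\L$.
The following facts are standard.

\begin{enumerate}
\item[(F1)] The assignment $P^\bullet\mapsto\Coker d^{-1}$ is a triangle equivalence $\Ktac(\L)\to\sGproj\L$.
Over a self-injective algebra $\G$, every acyclic complex $P^\bullet$ of projective modules is totally acyclic.
If it corresponds to $M\in\smod\G$, then $H^i\Hom_\G(P^\bullet,Y)\cong\sHom_\G(M,\Sigma^iY)$.
See \cite{Buc86}.

\item[(F2)] Every object of $\Dsg(\mod\L)$ is isomorphic to a shift of a module.
For modules $M$ and $M'$ we have
\[
\Hom_{\Dsg(\mod\L)}(M,M')\cong\varinjlim_n\sHom_\L(\Omega^nM,\Omega^nM'),
\]
and this equals $\sHom_\L(M,M')$ if $M$ is Gorenstein-projective.
See \cite{KV87,Bel00}.

\item[(F3)] Let $\cE$ be a Frobenius category.
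An exact functor $\cE\to\mod B$ that preserves projective objects induces a triangle functor $\underline{\cE}\to\Dsg(\mod B)$.
See \cite[Section 2]{Che11}.

\item[(F4)] Let $e$ be an idempotent of an algebra $A$, and let $S$ be the direct sum of the simple modules annihilated by $e$.
Then $M\mapsto Me$ induces a triangle equivalence $\Db(\mod A)/\thick S\cong\Db(\mod eAe)$.
See \cite[Theorem 3.2]{Miy91}.
\end{enumerate}

Every complex of projective modules is homotopy equivalent to a \emph{minimal} one, that is, one whose differentials lie in the radical.
If $P^\bullet$ is minimal and $S$ is simple, then $\Hom(P^\bullet,S)$ has zero differential.
It is therefore acyclic if and only if the projective cover of $S$ is not a summand of any $P^i$.

\subsection{Perpendicular categories}\label{sec:approx}

Let $\cT$ be a triangulated category.
For an object or a class of objects $\mathcal{X}$, let ${}^\perp\mathcal{X}$ consist of the objects $M$ with $\Hom_\cT(M,\Sigma^i\mathcal{X})=0$ for all $i\in\mathbb{Z}$, and define $\mathcal{X}^\perp$ dually.
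A thick subcategory $\cG$ is \emph{right admissible} if its inclusion has a right adjoint.
In that case $\cG={}^\perp(\cG^\perp)$, the inclusion of $\cG^\perp$ has a left adjoint, and $\cG\to\cT/\cG^\perp$ is an equivalence.

Let $\cB$ be a thick subcategory.
For $M\in{}^\perp\cB$ and any $X$, the map $\Hom_\cT(M,X)\to\Hom_{\cT/\cB}(M,X)$ is bijective.
If the functor ${}^\perp\cB\to\cT/\cB$ is dense, it follows that every $X$ receives a morphism from an object of ${}^\perp\cB$ with cone in $\cB$.
Hence ${}^\perp\cB$ is then right admissible.

A \emph{left $\cG$-approximation} of $X$ is a morphism $X\to M$ with $M\in\cG$ through which all morphisms from $X$ to objects of $\cG$ factor.
We use the triangulated form of Wakamatsu's lemma; see \cite[Section 2]{IY08}.

\begin{enumerate}
\item[(F5)] Let $\cG$ be a thick subcategory of a Hom-finite Krull-Schmidt triangulated category.
If $X$ has a left $\cG$-approximation, then it has one whose cone lies in ${}^\perp\cG$.
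If this holds for all $X$, then the inclusion of $\cG$ has a left adjoint.
\end{enumerate}

\subsection{Virtually Gorenstein algebras}

Let $\mathcal{W}$ be the smallest subcategory of $\mod\L$ that contains $\L$ and $D\L$, is closed under summands, and has the two-out-of-three property for short exact sequences.
By \cite[Theorem 1]{KS13}, it consists of the modules in $\thick(\L\oplus D\L)\subseteq\Db(\mod\L)$.
Virtually Gorenstein algebras are usually defined by means of infinitely generated modules \cite{Bel05}.
We only need the following characterization \cite{Bel05,BK08}; see also \cite[Proposition 4.13]{DLL26}.
The algebra $\L$ is virtually Gorenstein if and only if every module $X$ fits into an exact sequence
\begin{equation}\label{eq:vg}
0\to W\to M\to X\to0\qquad\text{with } M\in\Gproj\L \text{ and } W\in\mathcal{W}.
\end{equation}
Put $\cQ(\L)=\Db(\mod\L)/\thick(\L\oplus D\L)$.

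\begin{lemma}\label{lem:vg}
The algebra $\L$ is virtually Gorenstein if and only if the canonical functor $\sGproj\L\to\cQ(\L)$ is dense.
\end{lemma}

\begin{proof}
A sequence \eqref{eq:vg} gives $X\cong M$ in $\cQ(\L)$.
Since every object of $\cQ(\L)$ is a shift of a module, the condition is necessary.

For the converse, note that a Gorenstein-projective module embeds into a projective module, so its maps to $D\L$ are stably zero.
By (F2), $\sGproj\L$ lies in ${}^\perp(D\L)$ inside $\Dsg(\mod\L)$.
Hence $\Hom_{\cQ(\L)}(M,X)=\sHom_\L(M,X)$ for $M\in\Gproj\L$ and $X\in\mod\L$.
An isomorphism $M\cong X$ in $\cQ(\L)$ is thus represented by a homomorphism $M\to X$.
We make it surjective by adding a projective summand to $M$.
Its kernel vanishes in $\cQ(\L)$ and so belongs to $\mathcal{W}$.
\end{proof}

\section{Realizing stable categories as perpendicular categories}\label{sec:perp}

In this section we pass from an arbitrary algebra to a self-injective algebra with a distinguished module, and back.

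\subsection{Two matrix algebras}

For an algebra $\L$, consider the two-fold trivial extension
\[
\G=\begin{pmatrix}\L&D\L\\ D\L&\L\end{pmatrix},
\]
in which the product of two off-diagonal entries is zero.
It is self-injective.
Let $e$ be the first diagonal idempotent, so that $e\G e=\L$, and let $S$ be the direct sum of the simple $\G$-modules annihilated by $e$.

\begin{proposition}\label{prop:embed}
The functor $-\otimes_\L e\G$ induces a triangle equivalence from $\sGproj\L$ to the subcategory ${}^\perp S$ of $\smod\G$.
If $\L$ is virtually Gorenstein, then ${}^\perp S$ is right admissible.
\end{proposition}

\begin{proof}
The functor $-\otimes_\L e\G$ identifies $\proj\L$ with $\add e\G$, and so it is fully faithful on homotopy categories.
For a complex $P^\bullet$ of projective $\L$-modules, we have isomorphisms of complexes of vector spaces
\[
P^\bullet\otimes_\L e\G\ \cong\ P^\bullet\oplus(P^\bullet\otimes_\L D\L)\ \cong\ P^\bullet\oplus D\Hom_\L(P^\bullet,\L).
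\]
Thus $P^\bullet\otimes_\L e\G$ is acyclic exactly when $P^\bullet$ is totally acyclic.
A minimal acyclic complex $Q^\bullet$ of projective $\G$-modules has all its terms in $\add e\G$ if and only if $\Hom_\G(Q^\bullet,S)$ is acyclic.
The first assertion now follows from (F1).

Since $\G e=\L\oplus D\L$ as a right $\L$-module, (F4) gives an equivalence
\[
\smod\G/\thick S=\Db(\mod\G)/\thick(\G\oplus S)\ \cong\ \cQ(\L).
\]
As $(M\otimes_\L e\G)e=M$, it identifies ${}^\perp S\to\smod\G/\thick S$ with the canonical functor $\sGproj\L\to\cQ(\L)$.
The second assertion follows from Lemma \ref{lem:vg} and Section \ref{sec:approx}.
\end{proof}

Now let $\G$ be any self-injective algebra and $Y$ any $\G$-module.
We form the one-point coextension
\[
\L_Y=\begin{pmatrix}\G&DY\\0&K\end{pmatrix}.
\]

\begin{proposition}\label{prop:coext}
There is a triangle equivalence from the subcategory ${}^\perp Y$ of $\smod\G$ to $\sGproj\L_Y$.
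The algebra $\L_Y$ is virtually Gorenstein if and only if ${}^\perp Y\to\smod\G/\thick Y$ is dense.
\end{proposition}

\begin{proof}
Write $\L=\L_Y$ and let $e$ be the first diagonal idempotent.
The module $S=(1-e)\L$ is simple and projective.
If $P^\bullet$ is a minimal totally acyclic complex, then $\Hom_\L(P^\bullet,S)$ is acyclic, so $S$ is not a summand of any $P^i$.
Hence $P^\bullet\cong Q^\bullet\otimes_\G e\L$ for a complex $Q^\bullet$ of projective $\G$-modules.

For any such $Q^\bullet$, the equalities $e\L=\G\oplus DY$ and $\L e=\G$ give
\begin{align*}
Q^\bullet\otimes_\G e\L&\cong Q^\bullet\oplus D\Hom_\G(Q^\bullet,Y),\\
\Hom_\L(Q^\bullet\otimes_\G e\L,\L)&\cong\Hom_\G(Q^\bullet,\G).
\end{align*}
As $\G$ is self-injective, $Q^\bullet\otimes_\G e\L$ is totally acyclic if and only if $Q^\bullet$ and $\Hom_\G(Q^\bullet,Y)$ are acyclic.
By (F1), $-\otimes_\G e\L$ induces the required equivalence.

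Next, $\L e=\G$ and $(D\L)e=D\G\oplus Y$, and $S$ belongs to $\thick\L$.
Hence (F4) gives $\cQ(\L)\cong\smod\G/\thick Y$.
Under this equivalence, $\sGproj\L\to\cQ(\L)$ becomes ${}^\perp Y\to\smod\G/\thick Y$.
Lemma \ref{lem:vg} finishes the proof.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:perp}
Let $\cG$ be a $K$-linear triangulated category.
\begin{enumerate}
\item There is an algebra $\L$ with $\cG\cong\sGproj\L$ if and only if there are a self-injective algebra $\G$ and a $\G$-module $Y$ with $\cG\cong{}^\perp Y\subseteq\smod\G$.
\item There is a virtually Gorenstein algebra $\L$ with $\cG\cong\sGproj\L$ if and only if $\cG$ is triangle equivalent to a right admissible subcategory of $\smod\G$ for some self-injective algebra $\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop:embed} and \ref{prop:coext} give (1) and the necessity in (2).
Let $\cG\subseteq\smod\G$ be right admissible.
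The left adjoint $\smod\G\to\cG^\perp$ is a dense triangle functor.
Hence $\cG^\perp=\thick Y$, where $Y$ is the image of $\G/\rad\G$.
Then $\cG={}^\perp Y$, and $\cG\to\smod\G/\thick Y$ is an equivalence.
By Proposition \ref{prop:coext}, we may take $\L=\L_Y$.
\end{proof}

\begin{remark}
Both matrix algebras are classical.
Chen and Zhang \cite{CZ07} embedded the singularity category of an Iwanaga-Gorenstein algebra into the stable category of its repetitive algebra.
Enomoto and Marczinzik \cite{EM26} used the functor of Proposition \ref{prop:embed} to transport extension groups and to deduce the Auslander-Reiten conjecture from Tachikawa's second conjecture.
For Gorenstein-projective modules over triangular matrix algebras, see \cite{Zha13}.
What Theorem \ref{thm:perp} adds is the determination of the image and the converse statements.
\end{remark}

\begin{example}\label{ex:nogen}
Let $K$ be algebraically closed, $\G=K[x,y]/(x^2,y^2)$ and $Y=\G/x\G$.
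We use support varieties \cite{AB00}, viewed as closed subsets of $\mathbb{P}^1$.
The support of $Y$ is a point $p$, and ${}^\perp Y$ consists of the modules whose support misses $p$.
Each of these supports is finite, and every point other than $p$ occurs in one of them.
Objects of $\thick M$ are supported in the support of $M$, so no single object generates $\sGproj\L_Y\cong{}^\perp Y$.
In particular, this category is not the singularity category of any algebra.
\end{example}

\section{Realizing stable categories as singularity categories}\label{sec:sg}

Throughout this section $\G$ is self-injective and $\cG$ is a thick subcategory of $\smod\G$.
We start from an algebra of finite global dimension that acts on a $\G$-module, and we modify it until each of its indecomposable projective modules corresponds to an object of $\cG$ or of ${}^\perp\cG$.
Those of the second kind will form the algebra $B$.

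\subsection{Finite representation dimension}

The next definition is modeled on Auslander's representation dimension.

\begin{definition}\label{def:rd}
A triangulated category $\cG$ has \emph{finite representation dimension} if there are $G\in\cG$ and $d\geq0$ with the following property.
For every $M\in\cG$ there are triangles
\[
M_t\xrightarrow{\ a_t\ }G^t\to M_{t+1}\to\Sigma M_t\qquad(0\leq t\leq d)
\]
such that $M_0=M$, $M_{d+1}=0$ and each $a_t$ is a left $\add G$-approximation.
\end{definition}

If $\cG=\add G$, this holds with $d=0$.
If $G$ is an $n$-cluster tilting object, it holds with $d=n-1$ by \cite[Section 3]{IY08}.

Until the end of the proof of Theorem \ref{thm:sg}, we assume that $\cG\subseteq\smod\G$ has finite representation dimension.
We fix $G$ and $d$ as in the definition and put $N=\G\oplus G\in\mod\G$.

\begin{lemma}\label{lem:cores}
For every $\G$-module $X$ there are exact sequences
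\[
0\to X_t\xrightarrow{\ u_t\ }N^t\to X_{t+1}\to0\qquad(0\leq t\leq d)
\]
in $\mod\G$ such that $X_0=X$, each $u_t$ is a left $\add N$-approximation, and $X_{d+1}\in{}^\perp\cG$.
\end{lemma}

\begin{proof}
We first show that $X$ has a left $\cG$-approximation in $\smod\G$, by the usual ghost argument.
Put $\widetilde G=\bigoplus_{t=0}^d\Sigma^{-t}G$.
By Definition \ref{def:rd}, every $M\in\cG$ is an iterated extension of $d+1$ objects of $\add\widetilde G$.
Starting from $Y_0=X$, choose triangles
\[
Y_{i+1}\xrightarrow{\ g_i\ }Y_i\to\widetilde G^i\to\Sigma Y_{i+1}\qquad(0\leq i\leq d)
\]
whose second maps are left $\add\widetilde G$-approximations.
Then $\sHom_\G(g_i,\widetilde G)=0$ for all $i$.
Suppose that $M'\to M\to M''\to\Sigma M'$ is a triangle with $M''\in\add\widetilde G$.
For any $f\colon Y_i\to M$, the map $fg_i$ then factors through $M'$.
By induction, the composite $g=g_0\cdots g_d$ satisfies $fg=0$ for all $f\colon X\to M$ with $M\in\cG$.
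The cone of $g$ lies in $\cG$ by the octahedral axiom.
Hence the map from $X$ to this cone is a left $\cG$-approximation.

By (F5) there is a morphism $\eta_0\colon X_0\to M_0$ with $M_0\in\cG$ and with cone in ${}^\perp\cG$.
Take triangles for $M_0$ as in Definition \ref{def:rd}.
Suppose that $\eta_t\colon X_t\to M_t$ has cone in ${}^\perp\cG$.
Then $\sHom_\G(\eta_t,G)$ is bijective, so $a_t\eta_t\colon X_t\to G^t$ is a left $\add G$-approximation in $\smod\G$.
Combine a representative of it with an injective envelope $X_t\to I^t$ to obtain a monomorphism
\[
u_t\colon X_t\to N^t=G^t\oplus I^t.
\]
Maps from $X_t$ to projective modules extend along $u_t$, since $\G$ is self-injective.
Thus $u_t$ is a left $\add N$-approximation in $\mod\G$.
Its cokernel $X_{t+1}$ is a cone of $a_t\eta_t$.
The octahedral axiom gives a morphism $\eta_{t+1}\colon X_{t+1}\to M_{t+1}$ whose cone is the suspension of the cone of $\eta_t$, and the induction continues.
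Since $M_{d+1}=0$, we get $X_{d+1}\in{}^\perp\cG$.
\end{proof}

\subsection{Resolutions and their tilts}

\begin{definition}\label{def:res}
An \emph{$N$-resolution} $(A,L,V,Z)$ consists of an algebra $A$ of finite global dimension, an $A$-$\G$-bimodule $L$ and projective $A$-modules $V$ and $Z$, subject to the following conditions.
\begin{enumerate}
\item[(R1)] The $A$-module $P=\Hom_\G(L,N)$ is projective, and the evaluation map $P\otimes_AL\to N$ is an isomorphism.
\item[(R2)] $V\otimes_AL=0$.
\item[(R3)] $\proj A=\add(P\oplus V\oplus Z)$.
\end{enumerate}
We call the $\G$-module $Z\otimes_AL$ its \emph{remainder}.
\end{definition}

The next lemma is the key step.
It uses the exchange construction for tilting modules of Riedtmann and Schofield \cite{RS91}.
The role of $V$ is to make the exchange map injective, so that the result is an ordinary algebra and not a differential graded one.

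\begin{lemma}\label{lem:tilt}
Let $X$ be the remainder of an $N$-resolution, and let $u\colon X\to N^0$ be a left $\add N$-approximation.
Then $\Coker u$ is the remainder of an $N$-resolution.
\end{lemma}

\begin{proof}
Let $(A,L,V,Z)$ have remainder $X$.
We first arrange that $Z$ embeds into $V$.
The one-point extension
\[
A^+=\begin{pmatrix}K&Z\\0&A\end{pmatrix}
\]
has finite global dimension.
We view $A$-modules and the bimodule $L$ over $A^+$ through the projection $A^+\to A$.
Projective $A$-modules remain projective.
The only new indecomposable projective module is the first row $vA^+$, where $v$ is the first diagonal idempotent.
It has radical $Z$, and $vA^+\otimes_{A^+}L=vL=0$.
Thus $(A^+,L,V\oplus vA^+,Z)$ is an $N$-resolution with remainder $X$, and we may assume that $Z$ embeds into $V$.

Put $P^0=\Hom_\G(L,N^0)$, and let $\hat u\colon Z\to P^0$ be adjoint to $u$.
By the adjunction $\Hom_A(Z,P)\cong\Hom_\G(X,N)$, the map $\hat u$ is a left $\add P$-approximation.
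Let $b\colon Z\to V^0$ be a left $\add V$-approximation.
It is injective, so we obtain an exact sequence
\begin{equation}\label{eq:exchange}
0\to Z\xrightarrow{\ (\hat u,\,b)\ }P^0\oplus V^0\to U\to0
\end{equation}
whose first map is a left $\add(P\oplus V)$-approximation.

We claim that $T=P\oplus V\oplus U$ is a tilting module.
The sequence \eqref{eq:exchange} is a projective resolution of $U$, and the approximation property says that $\Ext^1_A(U,P\oplus V)=0$.
The functor $\Ext^1_A(U,-)$ is right exact, and $U$ is a quotient of $P^0\oplus V^0$.
Hence $\Ext^1_A(U,U)=0$ as well.
Moreover $Z\in\thick T$, so $A\in\thick T$ by (R3).
This proves the claim.
In particular, $A'=\End_A(T)$ has finite global dimension \cite[Chapter III]{Hap88}.

Put $L'=T\otimes_AL$, an $A'$-$\G$-bimodule.
For $T_0\in\add T$ write $T_0'=\Hom_A(T,T_0)$.
These are the projective $A'$-modules, and evaluation gives
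\[
T_0'\otimes_{A'}L'\cong T_0\otimes_AL.
\]
By adjunction, $\Hom_\G(L',N)\cong\Hom_A(T,P)=P'$.
Under these identifications the evaluation map $P'\otimes_{A'}L'\to N$ is the isomorphism $P\otimes_AL\to N$.
Hence $(A',L',V',U')$ satisfies (R1)--(R3).
Finally, the functor $-\otimes_AL$ sends the first map of \eqref{eq:exchange} to $u$, by (R1) and (R2).
So the new remainder is $U\otimes_AL\cong\Coker u$.
\end{proof}

\begin{proposition}\label{prop:pure}
There is an $N$-resolution whose remainder lies in ${}^\perp\cG$.
\end{proposition}

\begin{proof}
By Iyama's theorem \cite[Theorem 1.1]{Iya03}, every module over an artin algebra is a direct summand of a module whose endomorphism algebra has finite global dimension.
Choose such a $\G$-module $X$ having $N$ as a summand, and put $A=\End_\G(X)$.
Then $(A,X,0,A)$ is an $N$-resolution with remainder $X$.
Now apply Lemma \ref{lem:tilt} successively to the maps $u_0,\ldots,u_d$ of Lemma \ref{lem:cores}.
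\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:sg}
Let $\L$ be an algebra and $\cG$ a thick subcategory of $\sGproj\L$ of finite representation dimension.
Then there are an algebra $B$ and a triangle equivalence
\[
\cG\ \cong\ \Dsg(\mod B).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:embed}, we may regard $\cG$ as a thick subcategory of $\smod\G$ with $\G$ self-injective.
Let $\cE$ be its preimage in $\mod\G$.
This subcategory is closed under extensions, syzygies, cosyzygies and summands.
It is a Frobenius category with projective objects $\proj\G$ and stable category $\cG$.

Take an $N$-resolution $(A,L,V,Z)$ whose remainder $C$ lies in ${}^\perp\cG$, and define
\[
Q=\Hom_\G(L,\G)\oplus V\oplus Z,\qquad B=\End_A(Q).
\]
The $A$-module $Q$ is projective, and $Q\otimes_AL\cong\G\oplus C$.
Consider the functor
\[
H=\Hom_A\bigl(Q,\Hom_\G(L,-)\bigr)\cong\Hom_\G(\G\oplus C,-)\colon\ \cE\to\mod B.
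\]
It is exact, because $\Ext^1_\G(C,M)=\sHom_\G(C,\Sigma M)=0$ for all $M\in\cE$.
If $F$ is a projective $\G$-module, then $\Hom_\G(L,F)\in\add Q$, so $HF$ is projective.
By (F3), $H$ induces a triangle functor
\[
\overline H\colon\cG\to\Dsg(\mod B).
\]

We claim that $\overline H$ is fully faithful.
For $F\in\proj\G$ and $M'\in\cE$, Yoneda's lemma, adjunction and (R1) give
\[
\Hom_B(HF,HM')\cong\Hom_A\bigl(\Hom_\G(L,F),\Hom_\G(L,M')\bigr)\cong\Hom_\G(F,M'),
\]
and this isomorphism is inverse to the map induced by $H$.
For $M\in\cE$, all syzygies of $M$ lie in $\cE$.
Hence $H$ sends a projective resolution of $M$ to a projective resolution of $HM$.
Applying the above isomorphism to a projective presentation of $M$, we see that $H$ is fully faithful on $\cE$.

Let $F'\to M'$ be a projective cover.
A homomorphism $HM\to HM'$ factors through a projective $B$-module if and only if it factors through the epimorphism $HF'\to HM'$.
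Therefore $H$ induces isomorphisms
\[
\sHom_\G(M,M')\cong\sHom_B(HM,HM').
\]
They commute with $\Omega$, since $H$ preserves projective resolutions.
As $\Omega$ is an autoequivalence of $\cG$, all transition maps in the direct limit (F2) for $HM$ and $HM'$ are bijective.
This proves the claim.

It remains to prove that $\overline H$ is dense.
Let $W$ be a $B$-module.
Since $Q$ is projective, the functor $\Hom_A(Q,-)$ is exact and $W\cong\Hom_A(Q,W\otimes_BQ)$.
The $A$-module $W\otimes_BQ$ has a finite projective resolution.
By (R3), applying $\Hom_A(Q,-)$ turns it into a finite resolution of $W$ by modules in $\add(B\oplus HN)$.
As $H$ is fully faithful and $\cE$ is closed under summands, every module in $\add HN$ lies in the essential image of $H$.
Thus all terms of this resolution lie in the essential image of $\overline H$.
That image is a triangulated subcategory, because $\overline H$ is full, and so it contains $W$.
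By (F2), it is all of $\Dsg(\mod B)$.
\end{proof}

\begin{corollary}\label{cor:cmfinite}
Suppose that $\L$ is CM-finite, or that $\sGproj\L$ has an $n$-cluster tilting object for some $n\geq1$.
Then $\sGproj\L$ is triangle equivalent to the singularity category of an algebra.
\end{corollary}

\begin{remark}
For a CM-finite algebra $\L$, Corollary \ref{cor:cmfinite} and \cite{KZ12} together show that all three terms of the sequence
\[
\sGproj\L\to\Dsg(\mod\L)\to\Dsg(\mod\L)/\sGproj\L
\]
are singularity categories of algebras.
Chen \cite{Che13} identified certain perpendicular categories with singularity categories of endomorphism algebras of modules, under a finiteness condition on the module that is made projective.
In Theorem \ref{thm:sg} the finiteness condition concerns the category that survives, and nothing is assumed about its complement ${}^\perp\cG$.
\end{remark}

\begin{example}\label{ex:D4}
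Let $K$ be algebraically closed, and let $\L$ be the algebra of upper triangular $2\times2$ matrices over $K[x]/(x^3)$.
Its Gorenstein-projective modules form the submodule category $\mathcal{S}(3)$.
By \cite{RS08}, $\sGproj\L$ has $8$ indecomposable objects and tree class $\mathbb{D}_4$.
For a representation-finite self-injective algebra of tree class $\mathbb{D}_4$, the number of indecomposable non-projective modules is a multiple of $20$; see the list of types in \cite{Asa99}.
So, unlike in the monomial case, $B$ cannot always be chosen self-injective.
\end{example}

\section{The case of graded CM-finite algebras}\label{sec:graded}

In this section $K$ is algebraically closed, and $\L=\bigoplus_{i=0}^{\ell}\L_i$ is a positively graded algebra such that $\L_0$ has finite global dimension.
We write $\sGprojZ\L$ for the stable category of graded Gorenstein-projective modules and $(1)$ for the degree shift.
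A graded module is graded Gorenstein-projective if and only if its underlying module is Gorenstein-projective.

\subsection{Graded modules}

\begin{lemma}\label{lem:gremb}
There is an algebra $E$ of finite global dimension such that $\sGprojZ\L$ is triangle equivalent to a thick subcategory of $\Db(\mod E)$.
If $\L$ is CM-finite, this subcategory is generated by one object.
\end{lemma}

\begin{proof}
Grade the algebra $\G$ of Proposition \ref{prop:embed} by shifting both copies of $D\L$ into the degrees $1,\ldots,\ell+1$.
Then $\G$ is positively graded and self-injective, and $\G_0=\L_0\times\L_0$ has finite global dimension.
For such an algebra, Yamaura \cite{Yam13} proved that $\smodZ\G\cong\Db(\mod E)$ with $E$ of finite global dimension.
The proof of Proposition \ref{prop:embed} applies to complexes of graded modules.
It identifies $\sGprojZ\L$ with the thick subcategory $\cG={}^\perp\{S(i)\mid i\in\mathbb{Z}\}$ of $\smodZ\G$, compatibly with the degree shift.

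Let $\L$ be CM-finite.
By \cite[Theorems 3.2 and 4.1]{GG82}, $\cG$ has finitely many indecomposable objects up to degree shift.
A given graded $\G$-module has non-zero maps to only finitely many shifts of each of them.
It therefore has a left $\cG$-approximation.
By (F5), the inclusion $\cG\to\Db(\mod E)$ has a left adjoint, and the image of $E$ generates $\cG$.
\end{proof}

The following lemma is proved by the standard torus argument.
For Iwanaga-Gorenstein algebras, compare \cite{BL26}.

\begin{lemma}\label{lem:gradable}
If $\L$ is CM-finite, then every Gorenstein-projective $\L$-module is gradable.
\end{lemma}

\begin{proof}
For $t\in K^\times$, let $\sigma_t$ be the automorphism of $\L$ that multiplies $\L_i$ by $t^i$.
Twisting by these automorphisms permutes the finitely many classes of indecomposable Gorenstein-projective modules.
This action is trivial, as $K^\times$ is divisible.
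Hence, for an indecomposable $M\in\Gproj\L$, the linear algebraic group
\[
\{(t,g)\in K^\times\times\mathrm{GL}(M)\mid g(mx)=g(m)\sigma_t(x)\text{ for all }m\in M,\ x\in\L\}
\]
maps onto $K^\times$.
So does a maximal torus, and there is a cocharacter $s\mapsto(s^n,g_s)$ with $n\geq1$.
Its weight spaces satisfy $M_j\L_i\subseteq M_{j+ni}$.
Since $M$ is indecomposable, all weights are congruent modulo $n$.
Translating them and dividing by $n$ gives a grading on $M$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:dynkin}
Let $\L$ be a positively graded CM-finite algebra over an algebraically closed field, with $\L_0$ of finite global dimension.
Then there are Dynkin quivers $\Delta_1,\ldots,\Delta_r$ and triangle equivalences
\[
\sGprojZ\L\ \cong\ \prod_{j=1}^r\Db(\mod K\Delta_j)
\qquad\text{and}\qquad
\sGproj\L\ \cong\ \sGprojZ\L/(1).
\]
\end{theorem}

\begin{proof}
The category $\cG=\sGprojZ\L$ has finitely many indecomposable objects up to degree shift.
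It is therefore locally finite: each object has non-zero morphisms to and from only finitely many indecomposable objects.
We use the following facts on such categories \cite{XZ05}, \cite[Sections 1, 4 and 5]{Ami07}.
There is a Serre functor $\nu=\Sigma\tau$.
Objects in different components of the Auslander-Reiten quiver have no non-zero morphisms between them.
Each component is either finite or isomorphic to $\mathbb{Z}\Delta$ for a Dynkin quiver $\Delta$, and in the latter case its objects form a category $K$-linearly equivalent to the mesh category of $\mathbb{Z}\Delta$.

Since $\Hom(M,\nu M)\neq0$ for indecomposable $M$, each component is stable under $\nu$ and hence under $\Sigma$.
So $\cG$ is the direct sum of the triangulated subcategories given by its components.
By Lemma \ref{lem:gremb}, there are only finitely many of them.
None of them is finite, because no non-zero object of $\Db(\mod E)$ is $\Sigma$-periodic.

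Let $\cC$ be one of these subcategories, with quiver $\mathbb{Z}\Delta$.
The indecomposable objects of $\Db(\mod K\Delta)$ also form the mesh category of $\mathbb{Z}\Delta$ \cite[Chapter I]{Hap88}.
We obtain a $K$-linear equivalence $\cC\cong\Db(\mod K\Delta)$ that commutes with $\tau$ on objects.
Any $K$-linear equivalence commutes with Serre functors, so this one commutes with $\Sigma$ on objects.
Hence the object $T\in\cC$ corresponding to $K\Delta$ satisfies $\End_\cC(T)\cong K\Delta$ and $\Hom_\cC(T,\Sigma^iT)=0$ for $i\neq0$.
Its summands form a section of $\mathbb{Z}\Delta$, so the Auslander-Reiten triangles show that $\thick T=\cC$.
As $\cC$ is algebraic, Keller's theorem \cite[4.3]{Kel94} gives a triangle equivalence $\cC\cong\Db(\mod K\Delta)$.
This proves the first equivalence.

The forgetful functor $\sGprojZ\L\to\sGproj\L$ is dense by Lemma \ref{lem:gradable}.
As explained in \cite[Section 1.2]{HU24}, it is then a covering and induces the second equivalence.
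\end{proof}

\begin{remark}
The Iwanaga-Gorenstein case of the first equivalence is due to Minamoto and Yamaura \cite{MY20}; see also \cite{Han20}.
For monomial algebras, Honma and Usui \cite{HU24} show over any field that all $\Delta_j$ are of type $\mathbb{A}$, and they compute them from the perfect paths.
Theorem \ref{thm:dynkin} gives no such formula.
It shows that the Dynkin shape of their answer follows from CM-finiteness and the grading alone.
\end{remark}

\end{document}
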